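# Exceptional unimodal points on I-surfaces: a proof by changes of coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rollenske and Torres classified the Gorenstein surfaces with ample canonical bundle, $K^2=1$ and $\chi=3$ whose only singularity is an exceptional unimodal double point. We give a short proof of their theorem. An automorphism of $\mathbb P(1,1,2)$ puts the equation of the surface in normal form, apart from two cases that are limits of normal forms. For the types $E_{12},E_{13},E_{14}$, one monomial substitution then exhibits the elliptic fibration, the bisection and the double cover of a Hirzebruch surface.

## 1. Introduction

Surfaces are connected and projective over $\mathbb C$.

### Previous work

Gallardo, Pearlstein, Schaffler and Zhang [GPSZ] wrote down eight families of surfaces with $K^2=1$ and $\chi=3$, one for each exceptional unimodal double point. They used them to construct boundary divisors in the moduli space of stable surfaces. Rollenske and Torres [RT] proved that, up to closure, there are no other such surfaces. They also described the minimal resolutions for the types $E_n$.

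The proof in [RT], which is the only one I know, runs through the classification of surfaces.

- For $E_n$, it determines the Kodaira dimension of the resolution and analyses the elliptic fibration. It then recovers a double cover of a ruled surface using Reider's theorem, base change and relative duality.
- For $Z_n$ and $W_n$, it produces a K3 double plane and treats ten configurations of a sextic and a line.

The resulting families are irreducible, and so agree with those of [GPSZ]. Rollenske, Ulivi and Zanardini [RUZ, §4] have since generalised the double cover step, taking an elliptic fibration with a relative polarisation of degree two as input.

### What is new

The theorem below is that of [RT]. The proof is new, and it replaces the steps above by two observations about the equation of the surface.

1. The weights $(\alpha,\beta)$ of all eight singularities satisfy $\beta<3\alpha$. Thus only the 2-jet of one curve has to be straightened, and an automorphism of $\mathbb P(1,1,2)$ does this when the curve is transverse to the ruling (§3).
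2. For $E_n$, the normalised equation is a quartic in one of the variables. This quartic is the branch curve of the elliptic surface (§4).

The proof also gives a formula for that branch curve. It shows that taking the closure is necessary exactly for $Z_{11}$ and $W_{12}$.

### The eight families

Give $y$ and $z$ the weights $\alpha$ and $\beta$ in the table, so that $f_\Sigma$ has weight $d$. The last column is used in §3.

| $\Sigma$ | $f_\Sigma(y,z)$ | $(\alpha,\beta)$ | $d$ | $\max(5\alpha,\alpha+2\beta)$ |
|---|---|---|---|---|
| $E_{12}$ | $z^3+y^7$ | $(3,7)$ | 21 | 17 |
| $E_{13}$ | $z^3+y^5z$ | $(2,5)$ | 15 | 12 |
| $E_{14}$ | $z^3+y^8$ | $(3,8)$ | 24 | 19 |
| $Z_{11}$ | $yz^3+y^5$ | $(3,4)$ | 15 | 15 |
| $Z_{12}$ | $yz^3+y^4z$ | $(2,3)$ | 11 | 10 |
| $Z_{13}$ | $yz^3+y^6$ | $(3,5)$ | 18 | 15 |
| $W_{12}$ | $z^4+y^5$ | $(4,5)$ | 20 | 20 |
| $W_{13}$ | $z^4+y^4z$ | $(3,4)$ | 16 | 15 |

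An *exceptional unimodal double point of type* $\Sigma$ is a germ isomorphic to $w^2=f_\Sigma+(\text{terms of weight}>d)$; see [A].

Let $x,y,z,w$ have degrees $1,1,2,5$. For a form $\Phi(x,y,z)$ of degree 10, write
$$f(y,z)=\Phi(1,y,z)=\sum_{i+2j\le10}a_{ij}y^iz^j,\qquad W_\Phi=\{w^2=\Phi\}\subset\mathbb P(1,1,2,5).$$
The surfaces $W_\Phi$ with $a_{05}\neq0$ form a flat family. Let $\mathcal N_\Sigma$ be the affine space of forms with
$$f=f_\Sigma+(\text{terms of weight}>d).$$
The family of [GPSZ, §3.1] consists of the surfaces $W_\Phi$ for general $\Phi\in\mathcal N_\Sigma$.

Let $G$ be the group of graded automorphisms of $\mathbb C[x,y,z]$. The *closure* of the family is parametrised by the irreducible variety
$$\mathcal C_\Sigma=\overline{G\cdot\mathcal N_\Sigma}.$$
This variety is unchanged if $\mathcal N_\Sigma$ is replaced by a dense open subset, so the precise meaning of "general" does not matter.

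### The elliptic surfaces

We recall the data of [RT, §3]. Put $e=0$ for $E_{12}$, and $e=1$ for $E_{13}$ and $E_{14}$. Let $P=\mathbb F_e$, with fibre class $\Gamma$ and a section $C_\infty$ of square $-e$. Let $p\ne q$ be points of $C_\infty$, lying on the fibres $\Gamma_p$ and $\Gamma_q$.

A *branch curve of type* $E_n$ is a curve $\Delta=\Gamma_p+\Delta'$ with the following properties.

- **(B1)** $\Delta\in|4C_\infty+(6+2e)\Gamma|$ and $\Delta|_{C_\infty}=3p+(3-2e)q$.
- **(B2)** $\Delta'$ has an $A_3$ or $A_4$ point at $p$, and $(\Delta'\cdot\Gamma_p)_p=4$. Thus $p$ is a $[3,3]$-point of $\Delta$.
- **(B3)** For $E_{12}$, the curve $\Delta$ is smooth away from $p$. Otherwise it has exactly one further singular point $q'\in\Gamma_q\setminus\{q\}$, of type $A_1$ or $A_2$. For $E_{13}$, it is transverse to $\Gamma_q$ at $q$, and $(\Delta\cdot\Gamma_q)_{q'}\in\{2,3\}$. For $E_{14}$, we have $\Delta|_{\Gamma_q}=2q+2q'$.

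Let $\bar X\to P$ be the double cover branched along $\Delta$, and let $\hat X$ be its minimal resolution. The curve $\hat G\subset\hat X$ dominating $\Gamma_p$ is a $(-1)$-curve, as we shall check. Let $X_\Delta$ be the surface obtained by contracting it.

**Theorem.** *Let $W$ be a Gorenstein surface with $K_W$ ample, $K_W^2=1$ and $\chi(\mathcal O_W)=3$. Suppose that $W$ has a unique singular point $\xi$, which is an exceptional unimodal double point of type $\Sigma$.*

**(i)** *We have $W\cong W_\Phi$ for some $\Phi\in\mathcal C_\Sigma$. If $\Sigma\ne Z_{11},W_{12}$, one can take $\Phi\in\mathcal N_\Sigma$.*

**(ii)** *If $\Sigma=E_n$, the minimal resolution of $W$ is $X=X_\Delta$ for a branch curve $\Delta$ of type $E_n$. Moreover:*

- *$X\to\mathbb P^1$ is a minimal elliptic surface of Kodaira dimension one, with $p_g(X)=1$ and $h^1(\mathcal O_X)=0$.*
- *There is exactly one multiple fibre $2F$. The curve $F$ has type $I_0$ or $I_1$, and $K_X\sim F$.*
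- *The exceptional curves of $X\to W$ are a bisection $E_1$ over $C_\infty$ and, if $e=1$, the curves dominating $\Gamma_q$.*
- *The fibre over $\Gamma_q$ has type $I_2$, $I_3$, $III$ or $IV$ for $E_{13}$, and type $I_3$ or $I_4$ for $E_{14}$. All remaining fibres have at most two components.*

### Results used

We use no lemma of [RT] or [RUZ]. Besides textbook surface theory, we need three classical facts.

**(V)** If $L$ is an ample line bundle on a normal complex projective surface, then $H^1(L^{-1})=0$ [M].

**(T)** Two isolated hypersurface singularities in $\mathbb C^k$ are equivalent under a change of coordinates if and only if their Tjurina algebras $\mathcal O/(f,\partial f)$ are isomorphic [MY]. Since $w^2-f$ and $f$ have the same Tjurina algebra, the germ $w^2=f$ determines the plane curve germ $f=0$.

**(R)** The singularities $E_{12},E_{13},E_{14}$ have geometric genus one. The reduced exceptional divisor $E$ of the minimal resolution $\phi\colon\widetilde W\to W$ is, respectively, a cuspidal rational curve of square $-1$; a $(-3)$-curve tangent to a $(-2)$-curve; or a $(-3)$-curve and two $(-2)$-curves through one point. In each case $E^2=-1$ and $K_{\widetilde W}=\phi^*K_W-E$ [L].

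## 2. The equation of $W$

The following model is due to Horikawa [H] for canonical surfaces, and to Franciosi, Pardini and Rollenske [FPR, Thm. 3.3] for Gorenstein stable surfaces. It also appears in [RT]. Since $W$ is not log canonical, we include a proof.

**Lemma.** *We have $W\cong W_\Phi$ with $a_{05}\ne0$ and $\xi=(1:0:0:0)$.*

*Proof.* The surface $W$ is normal, being Gorenstein with an isolated singularity. Put $K=K_W$. Then $h^0(K)=2+h^1(\mathcal O_W)\ge2$.

Every $C\in|K|$ has $K\cdot C=1$, so it is an integral curve, of arithmetic genus two. Two independent sections of the degree one bundle $K|_C$ would give an isomorphism $C\to\mathbb P^1$. Hence $h^0(K)=2$ and $h^1(\mathcal O_W)=0$. By (V) and duality, $H^1(mK)=0$ for all $m\in\mathbb Z$. Riemann–Roch gives $h^0(mK)=3+\binom m2$ for $m\ge2$.

A basis $x,y$ of $H^0(K)$ cuts out a scheme of length $K^2=1$. This is therefore a smooth point $o$ of $W$. The Koszul sequence
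$$0\to\mathcal O((m-2)K)\to\mathcal O((m-1)K)^{\oplus2}\to\mathcal I_o(mK)\to0$$
is exact on global sections. So, for $R=\bigoplus_m H^0(mK)$, evaluation at $o$ embeds $R/(x,y)$ in the graded ring $\mathbb C[T]$. The Hilbert function of $R/(x,y)$ is the second difference of $1,2,4,6,9,13,\dots$, namely $1,0,1,0,1,1,1,\dots$. Thus $R/(x,y)=\mathbb C[T^2,T^5]$.

Lift $T^2$ and $T^5$ to homogeneous elements $z,w\in R$. Then $1$ and $w$ generate $R$ as a $\mathbb C[x,y,z]$-module. Completing the square gives a relation $w^2=\Phi(x,y,z)$ with $\Phi(0,0,z)=z^5$. The surjection $\mathbb C[x,y,z,w]/(w^2-\Phi)\to R$ is an isomorphism, because the Hilbert functions agree.

Finally $\xi\neq o$, and $w(\xi)=0$ because $\xi$ is singular. An element of $G$ therefore moves $\xi$ to $(1:0:0:0)$. ∎

## 3. Proof of (i)

Let $V_\Sigma$ be the vector space of forms for which all terms of $f$ have weight at least $d$. Exactly two monomials have weight $d$, namely those of $f_\Sigma$. If both occur in an element of $V_\Sigma$, then rescaling $y$ and $z$ moves that element into $\mathcal N_\Sigma$. In particular $V_\Sigma\subset\mathcal C_\Sigma$.

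Take $\Phi$ as in the Lemma. By (T), there are analytic coordinates $u,v$ at the origin of the $(y,z)$-plane, to which we give weights $\alpha,\beta$, such that
$$f=c\,f_\Sigma(u,v)+(\text{terms of weight}>d),\qquad c\ne0.\tag{1}$$
We compare the curve $v=0$ with the ruling $y=0$.

**Case 1: they are transverse.** Then $v=0$ is a graph $z=c_1y+c_2y^2+O(y^3)$. Apply the element of $G$ that takes $z-c_1xy-c_2y^2$ as the new coordinate $z$. Now $z$ lies in the ideal $(v,u^3)$. Since $\alpha<\beta<3\alpha$, we get
$$y=c'u+(\text{weight}>\alpha),\qquad z=c''v+(\text{weight}>\beta).$$
Here $c'c''\neq0$, because it is the Jacobian determinant at the origin.

Such a substitution changes the lowest weight part of a power series only by rescaling the variables. By (1), therefore, $\Phi\in V_\Sigma$ and both monomials of $f_\Sigma$ occur in $f$. After rescaling, $\Phi\in\mathcal N_\Sigma$.

**Case 2: they are tangent.** On the line $y=0$, the monomial $u^iv^j$ vanishes to order at least $i+2j$. But $f(0,z)$ vanishes to order at most 5, since $a_{05}\neq0$. So (1) contains a monomial with $i+2j\le5$. Its weight is at least $d$ and at most $\max(5\alpha,\alpha+2\beta)$. By the table, $\Sigma$ is $Z_{11}$ or $W_{12}$.

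Put $k=3$ for $Z_{11}$ and $k=4$ for $W_{12}$. For these two types, the weight condition defining $V_\Sigma$ says exactly that the multiplicity at the origin is at least 4 and that the quartic part is divisible by $z^k$.

The linear part of $v$ is a multiple of $y$. So, by (1), our $f$ has multiplicity 4 and its quartic part $f_4$ is divisible by $y^k$. Set
$$f_\varepsilon=f-f_4(y,z)+f_4(y+\varepsilon z,z).$$
Every quartic monomial satisfies $i+2j\le10$, so $f_\varepsilon$ comes from a form $\Phi_\varepsilon$ of degree 10. For $\varepsilon\neq0$, taking $xy+\varepsilon z$ as the new coordinate $z$ moves $\Phi_\varepsilon$ into $V_\Sigma$. Hence $\Phi=\lim_{\varepsilon\to0}\Phi_\varepsilon$ lies in $\mathcal C_\Sigma$. ∎

## 4. Proof of (ii)

By (i) we may assume $\Phi\in\mathcal N_\Sigma$.

### Step 1. The substitution

On the chart $y\ne0$ of $\mathbb P(1,1,2)$, use the coordinates $s=x/y$ and $t=z/y^2$. Since $W$ is smooth over this chart, the affine curve
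$$B=\{\Phi(s,1,t)=0\}$$
is smooth.

For the types $E_n$ we have $2\alpha<\beta$ and $d=3\beta$. So $z^3$ is the only monomial of $f$ with $i+2j\le6$. Consequently
$$\Phi(s,1,t)=\sum a_{ij}s^{10-i-2j}t^j=t^3s^4+b_1s^3+b_2s^2+b_3s+b_4,\qquad b_k\in\mathbb C[t].$$
Here $b_1=a_{70}+a_{51}t+\cdots$ and $b_2=a_{80}+\cdots$. The table gives
$$E_{12}:\ a_{70}=1;\qquad E_{13}:\ a_{70}=0,\ a_{51}=1;\qquad E_{14}:\ a_{70}=a_{51}=0,\ a_{80}=1.$$
In particular $t^e$ divides $b_1$. With $r=t^es$, we obtain the polynomial
$$h(r,t)=t^{2e}\Phi(s,1,t)=t^{3-2e}r^4+t^{-e}b_1r^3+b_2r^2+t^eb_3r+t^{2e}b_4.\tag{2}$$

From now on set $x=1$, so that
$$y=t^e/r,\qquad z=ty^2.\tag{3}$$
Glue $\mathbb P^1_r\times\mathbb A^1_t$ to $\mathbb P^1_y\times\mathbb A^1_\tau$ by $y=t^e/r$ and $\tau=1/t$. The result is $P=\mathbb F_e$. The section $C_\infty$ is $r=\infty$ in the first chart and $y=0$ in the second. Let $\Gamma_q=\{t=0\}$ and $\Gamma_p=\{\tau=0\}$. Define
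$$\Delta'=\overline{\{h=0\}},\qquad \Delta=\Gamma_p+\Delta'.$$

### Step 2. The curve $\Delta$ satisfies (B1)–(B3)

*The point $p$.* In the coordinates $(y,\tau)$, the equation of $\Delta'$ is
$$g=\tau^5y^{-6}f(y,y^2/\tau)=\sum a_{ij}y^{i+2j-6}\tau^{5-j}=\tau^2+a_{04}y^2\tau+a_{05}y^4+\cdots.$$
The omitted terms have weight greater than 4 when $y,\tau$ have weights $1,2$. Moreover $g(0,\tau)=\tau^2$ and $g(y,0)=a_{05}y^4$. Since $\Delta'\cdot\Gamma=4$, the curve $\Delta'$ meets $\Gamma_p$ only at $p$, with multiplicity 4.

The expansion shows that $\Delta'$ has a double point at $p$ with an infinitely near double point. After blowing up both, in the chart $\tau=\zeta y^2$, the strict transform has equation
$$\tilde g(y,\zeta)=\zeta^5f(y,1/\zeta),\qquad\text{where}\quad \tilde g(0,\zeta)=\zeta^2+a_{04}\zeta+a_{05}.\tag{4}$$
The roots of this quadratic are nonzero, and the curve $f=0$ is smooth away from the origin. So the strict transform is smooth over $p$. Hence $p$ is an $A_3$ or $A_4$ point of $\Delta'$, which proves (B2).

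*The section $C_\infty$.* The leading coefficient of (2), together with $g(0,\tau)=\tau^2$, gives $\Delta|_{C_\infty}=3p+(3-2e)q$. The numbers $\Delta\cdot C_\infty=6-2e$ and $\Delta\cdot\Gamma=4$ determine the class of $\Delta$. This proves (B1).

Near $q$, the equation of $\Delta$ is $t^{3-2e}+t^{-e}b_1r^{-1}+\cdots$. Its linear part in $(t,r^{-1})$ is nonzero in all three cases, so $\Delta$ is smooth at $q$.

*The affine $(r,t)$-plane.* If $e=0$, then $\Delta$ coincides there with the smooth curve $B$, and (B3) follows.

If $e=1$, then $\Delta$ is isomorphic to $B$ away from $t=0$, and
$$h(r,0)=r^2(a_{51}r+a_{80}).\tag{5}$$
So the only remaining candidate for a singular point is $q'=(0,0)$, and (5) gives the intersection numbers in (B3). The identity $h(st,t)=t^2\Phi(s,1,t)$ shows that $h$ has multiplicity at least 2 at $q'$. The multiplicity is exactly 2 unless $\Phi(s,1,0)\equiv0$. In that event $a_{80}=0$, so $\Sigma=E_{13}$ and
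$$\Phi(s,1,t)=t\,(s^3+\cdots)+O(t^2).$$
Then $B$ would be singular at the roots of this cubic, which is impossible.

Thus $q'$ is a double point $A_k$. Its strict transform in the blow-up chart $r=st$ is the smooth curve $B$. If $k\ge3$, the strict transform has a double point, which must be the one point of the exceptional curve outside this chart. That point lies on the strict transform of $\Gamma_q$. Then $(\Delta\cdot\Gamma_q)_{q'}\ge2+2$, contradicting (5). So $k\le2$, which proves (B3).

### Step 3. The surface $X_\Delta$ is minimal elliptic

By (B1), $K_P+\frac12\Delta\sim\Gamma$. So $K_{\bar X}$ is the class of a fibre of $\bar X\to\mathbb P^1$. The general fibre is a double cover of $\mathbb P^1$ with four branch points, and hence has genus one.

The singularities of $\bar X$ are the point $\eta^2=\tau g(y,\tau)$ over $p$ and, if $e=1$, an $A_k$ point over $q'$. The latter has a crepant resolution. Blow up the former with weights $(1,2,3)$ on $(y,\tau,\eta)$. The exceptional curve is
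$$\hat F=\{\eta^2=\tau(\tau^2+a_{04}y^2\tau+a_{05}y^4)\}\subset\mathbb P(1,2,3).$$
It avoids the two quotient singularities of the ambient blow-up. It is a Weierstrass curve, and it is smooth or nodal because $a_{05}\ne0$. The new surface is smooth wherever its Cartier divisor $\hat F$ is smooth. In the chart $\tau=\zeta y^2$, $\eta=\omega y^3$, the surface has equation
$$\omega^2=\zeta\,\tilde g(y,\zeta).$$
By the smoothness of (4), it is also smooth at a node of $\hat F$. We have thus obtained the minimal resolution over $p$.

The same chart shows that the fibre $\tau=0$ is $2\hat F+2\hat G$. Here $\hat G\cong\mathbb P^1$ is given by $\zeta=\omega=0$, and it meets $\hat F$ once, transversally. Each component has intersection zero with the fibre, so $\hat F^2=\hat G^2=-1$. By adjunction $K_{\hat X}\cdot\hat F=1$, so $\hat F$ has discrepancy $-1$ and
$$K_{\hat X}\sim(2\hat F+2\hat G)-\hat F.$$

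Contracting $\hat G$ gives $X=X_\Delta$, with a double fibre $2F$, where $F\cong\hat F$ and $K_X\sim F$. So $K_X$ is nef, $K_X^2=0$, and $X$ has Kodaira dimension one.

### Step 4. The surface $X$ is the minimal resolution of $W$

By (2), $h$ and $\Phi(s,1,t)$ differ by a square factor, so $X$ is birational to $W$. Since $K_X$ is nef, the birational map $\widetilde W\dashrightarrow X$ is a morphism. By (R),
$$K_{\widetilde W}^2=K_W^2+E^2=0=K_X^2.$$
Hence this morphism is an isomorphism. Also $\chi(\mathcal O_X)=3-1=2$ by (R), and $p_g(X)=h^0(F)=1$ because $F$ is a proper part of a fibre. Thus $h^1(\mathcal O_X)=0$.

By (3), both $y$ and $z$ vanish along $C_\infty$, and along $\Gamma_q$ if $e=1$. So the curves of $X$ dominating these curves are contracted to $\xi$. We count them.

- Over $C_\infty$ there is one irreducible bisection $E_1$, because $\Delta|_{C_\infty}$ has a point of odd multiplicity.
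- Over $\Gamma_q$, by (5), there is one curve for $E_{13}$ and there are two for $E_{14}$.

By (R), these are all the exceptional curves. Those contained in a fibre have $K_X$-degree zero, so they are the $(-2)$-curves. Therefore $E_1$ is the cuspidal curve or the $(-3)$-curve of (R).

It remains to read off the fibres. The curve $\Delta'$ contains neither $\Gamma_p$ nor $\Gamma_q$, and by (B1) it contains no other fibre. So every fibre of $\bar X$ with $t\neq\infty$ is reduced and has at most two components. In particular, $2F$ is the only multiple fibre of $X$.

Among these fibres, only the one over $\Gamma_q$, for $e=1$, changes in passing to $X$. Resolving its $A_k$ point increases both its number of components and its Euler number by $k$. These two numbers identify the Kodaira type, and (5) gives:

| Case | Fibre in $\bar X$ | $k=1$ | $k=2$ |
|---|---|---|---|
| $E_{13}$, $a_{80}\ne0$ | nodal rational curve | $I_2$ | $I_3$ |
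| $E_{13}$, $a_{80}=0$ | cuspidal rational curve | $III$ | $IV$ |
| $E_{14}$ | two rational curves meeting at two points | $I_3$ | $I_4$ |

This completes the proof of the theorem. ∎

## 5. Complements

These remarks are not needed for the theorem.

**Irreducibility.** The general member of $\mathcal N_\Sigma$ is singular only at $\xi$. This follows from Bertini's theorem, since the coefficients of $y^{10}$ and $z^5$ are free. So the equations of all surfaces of type $\Sigma$ contain a dense subset of $\mathcal C_\Sigma$, and by §3 they lie in $\mathcal C_\Sigma$. They therefore form one irreducible family, as also stated in [RT].

**The closure is needed for $Z_{11}$ and $W_{12}$.** The surfaces
$$w^2=z^5+x^5y^3z+y^{10}\qquad\text{and}\qquad w^2=z^5+x^6y^4+y^{10}$$
are singular only at $\xi$, where they have types $Z_{11}$ and $W_{12}$. In both, the multiple tangent of the branch curve is the ruling $y=0$. This property is intrinsic, because the canonical ring determines the double cover of the cone. It fails for every member of $\mathcal N_\Sigma$, where the multiple tangent is $z=0$.

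**The K3 double planes.** The chart of Step 1 also gives the K3 models of [GPSZ, Prop. 7.1] and [RT, §4]. For $Z_n$ and $W_n$, the polynomial $f$ has multiplicity 4. So $\Phi(s,1,t)$ is a sextic, with homogenisation
$$\sum a_{ij}s^{10-i-2j}t^j\ell^{\,i+j-4}.$$
This curve is smooth where $\ell\ne0$. It is smooth at $s=\ell=0$ because of the term $a_{05}t^5\ell$. In the chart $s=1$, its equation is $f(\ell,t\ell)/\ell^4$, the strict transform of $f=0$ under one blow-up. The normal forms then show that the sextic is smooth for $Z_{11}$ and $W_{12}$, has one node for $Z_{12}$ and $W_{13}$, and has one cusp for $Z_{13}$. Hence $W$ is birational to a K3 double plane.

## References

[A] V. I. Arnold, *Local normal forms of functions*, Invent. Math. 35 (1976), 87–109.

[FPR] M. Franciosi, R. Pardini, S. Rollenske, *Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$*, Math. Nachr. 290 (2017); arXiv:1511.03238.

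[GPSZ] P. Gallardo, G. Pearlstein, L. Schaffler, Z. Zhang, *Unimodal singularities and boundary divisors in the KSBA moduli of a class of Horikawa surfaces*, Math. Nachr. 297 (2024); arXiv:2209.08877.

[H] E. Horikawa, *Algebraic surfaces of general type with small $c_1^2$, II*, Invent. Math. 37 (1976), 121–155.

[L] H. B. Laufer, *On minimally elliptic singularities*, Amer. J. Math. 99 (1977), 1257–1295.

[MY] J. N. Mather, S. S.-T. Yau, *Classification of isolated hypersurface singularities by their moduli algebras*, Invent. Math. 69 (1982), 243–251.

[M] D. Mumford, *Pathologies III*, Amer. J. Math. 89 (1967), 94–104.

[RT] S. Rollenske, D. Torres, *I-surfaces from surfaces with one exceptional unimodal point*, Math. Nachr. 297 (2024), 2175–2197; arXiv:2305.01316.

[RUZ] S. Rollenske, A. Ulivi, A. Zanardini, *Explicit birational models of marked elliptic surfaces of relative degree two*, arXiv:2608.19970 (2026).
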